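\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{question}{Question}
\newtheorem*{example}{Example}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\red}{\mathrm{red}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Étale extensions of torsors by approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bassan proved that, in characteristic $p>0$, a unipotent torsor over the generic point of a discrete valuation ring, or over an open subset of a curve, extends across the boundary after a finite cover ramified only there. We give a short proof, in which a matrix trivializing the torsor over a purely inseparable extension is replaced by a nearby matrix over an Artin--Schreier extension. The argument applies to all affine algebraic groups. As a consequence, the Nori fundamental group scheme of an open curve equals its quotient classifying étale extendable torsors.
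\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Consider a torsor $P$ on a dense open subscheme $X^{\circ}$ of a normal integral scheme $X$. One says that $P$ \emph{étale extends} to $X$ if there are a normal integral scheme $Y$ and a finite surjective morphism $Y\to X$, étale over $X^{\circ}$, such that the pullback of $P$ extends to a torsor on $Y$.

\begin{question}
Which torsors on $X^{\circ}$ étale extend to $X$?
\end{question}

A torsor under a finite étale group is split by a finite étale cover, so it étale extends. In characteristic $p$ a torsor may remain nontrivial on every such cover. It can nevertheless come very close to having a point, and that turns out to be enough.

\begin{example}
The $\alpha_{p}$-torsor $T^{p}=t^{-1}$ over $K=\mathbb{F}_{p}(\!(t)\!)$ has no separable point. Adjoin a root $z$ of the separable equation $z^{p}-z=t^{-p-1}$. Then $tz$ is close to $t^{-1/p}$, and the torsor can be rewritten as
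\[
(T-tz)^{p}=-t^{p}z.
\]
The right-hand side is integral, so this equation defines a torsor over the valuation ring of $K(z)$.
\end{example}

For a general group $G\subseteq\GL_{n}$, the translation by $tz$ is replaced by multiplication by a matrix. This leads to the following two results, which for unipotent $G$ are Theorems A and B of Bassan \cite{Bas}.

\begin{maintheorem}\label{A}
Let $G$ be an affine algebraic group over a field $F$ of characteristic $p>0$, and let $\cO_{K}\supseteq F$ be a DVR with fraction field $K$ and perfect residue field. For every $G$-torsor $P$ over $K$ there is a finite separable extension $L/K$ such that $P_{L}$ extends to the normalization of $\cO_{K}$ in $L$. If $G$ is connected and unipotent, $L/K$ can be chosen to be a totally ramified tower of Artin--Schreier extensions.
\end{maintheorem}

\begin{maintheorem}\label{B}
Let $G$ be an affine algebraic group over an algebraically closed field $F$ of characteristic $p>0$, let $X/F$ be a normal integral curve, and let $X^{\circ}\subseteq X$ be a nonempty open subset. Every $G$-torsor $P$ on $X^{\circ}$ étale extends to $X$.

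If $G$ is connected and $X^{\circ}\neq X$, the cover $Y\to X$ can be given by one equation $z^{q}-z=f$, with $q$ a power of $p$. It is then a tower of Artin--Schreier covers, totally and wildly ramified over each point of $X\setminus X^{\circ}$.
\end{maintheorem}

Biswas, Kumar and Parameswaran \cite{BKP} introduced a quotient $\pi^{n}(X^{\circ})$ of the Nori fundamental group $\pi^{N}(X^{\circ})$ which classifies the finite torsors that étale extend. They left open whether the two groups differ \cite[\S 4]{BKP}. For curves, \cite[Theorem C]{Bas} identifies their maximal pro-unipotent quotients. Theorem \ref{B} identifies the groups themselves.

\begin{maintheorem}\label{C}
For $X^{\circ}\subseteq X$ as in Theorem \ref{B} and $x\in X^{\circ}(F)$, the morphism $\pi^{N}(X^{\circ},x)\to\pi^{n}(X^{\circ},x)$ is an isomorphism.
\end{maintheorem}

The proof in \cite{Bas} treats $\alpha_{p}$ by a computation with uniformizers, and then extends the torsor one step at a time along a characteristic series of the group. This requires obstruction classes in twisted $H^{2}$, Frobenius twists of forms of $\mathbb{G}_{a}^{r}$, and a vanishing theorem for models of $\mathbb{G}_{a}^{r}$ over a DVR. Here all of this is replaced by Lemmas \ref{approx} and \ref{criterion}. The relative statements for exact sequences of group schemes, which carry the induction in \cite{Bas}, are not needed, and we do not reprove them.

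The ingredients have precedents. From \cite{Bas} we keep the use of Artin--Schreier equations with poles of large order prime to $p$, the reduction to connected groups, and the passage from DVRs to curves by Riemann--Roch and gluing. For $q=p$, Lemma \ref{approx} is a form of the estimate in \cite[\S 2]{Bas}. Deforming a purely inseparable extension into an Artin--Schreier extension is a familiar device of valuation theory; see Kuhlmann \cite[\S 4]{Kuh}. Colliot-Thélène, Parimala and Suresh \cite[\S 4]{CTPS} make a point of $\GL_{n}/G$ integral by approximating a matrix, in order to pass from the completion of $K$ to $K$. Lemma \ref{criterion} uses the same device to pass from an inseparable extension to a separable one.

\subsection*{Organization of the paper}
\begin{itemize}
\item Section \ref{s1} recalls two standard facts on torsors and proves the approximation lemma.
\item Section \ref{s2} contains the extension criterion and the proof of Theorem \ref{A}.
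\item Section \ref{s3} deduces Theorem \ref{B}, and Section \ref{s4} deduces Theorem \ref{C}.
\end{itemize}

\section*{Notation and conventions}

The letter $F$ denotes a field of characteristic $p>0$, and $q>1$ is a power of $p$. The letter $G$ denotes an affine algebraic group, that is, an affine $F$-group scheme of finite type, not necessarily smooth. Unipotent groups and finite group schemes are examples. Torsors are right fppf torsors. By descent they are affine and of finite presentation over the base.

Given a DVR $\cO_{K}\supseteq F$ with fraction field $K$, we extend its normalized valuation to a valuation $v\colon\Kbar^{\times}\to\mathbb{Q}$ of an algebraic closure. For a field $K\subseteq L\subseteq\Kbar$ we put $\cO_{L}=\{a\in L: v(a)\geq 0\}$. A finite extension $L/K$ is \emph{totally ramified} if its ramification index is $[L:K]$. In that case $\cO_{L}$ is the normalization of $\cO_{K}$ in $L$, and it is a DVR with the same residue field. For a matrix $g$, we write $v(g)$ for the least valuation of an entry, so that $v(gh)\geq v(g)+v(h)$.

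\section{Preliminaries and an approximation lemma}\label{s1}

\subsection{Two standard facts on torsors}

\begin{lemma}\label{perfect}
Suppose that $G$ is connected, and let $P$ be a $G$-torsor over a field $K\supseteq F$. Then $P(K^{1/q})\neq\emptyset$ for some $q$ in each of the following cases:
\begin{enumerate}
\item $G$ is unipotent or finite;
\item $F$ is algebraically closed and $K$ is the function field of a curve over $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $P$ is of finite type, it suffices to find a point over the perfect closure $\Omega$ of $K$. Products of reduced $\Omega$-schemes are reduced. Hence $H=(G_{\Omega})_{\red}$ is a smooth connected group and $(P_{\Omega})_{\red}$ is an $H$-torsor, and it is enough to see that $H^{1}(\Omega,H)$ is trivial.

If $G$ is finite, then $H=1$. A smooth connected unipotent group over a perfect field is a successive extension of copies of $\mathbb{G}_{a}$ \cite[15.5(ii)]{Bor}, and $H^{1}(\Omega,\mathbb{G}_{a})=0$. This proves (1). In case (2), $\Omega$ is a $C_{1}$ field by Tsen's theorem. By Steinberg's theorem \cite[Theorem 1.9]{Ste}, a smooth connected affine group over a perfect $C_{1}$ field has trivial $H^{1}$.
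\end{proof}

Case (2) serves only for groups in Theorem \ref{B} that are neither unipotent nor finite. It plays no role in Bassan's theorems or in Theorems \ref{A} and \ref{C}.

\begin{lemma}\label{glue}
Let $Y$ be a noetherian integral $F$-scheme of dimension $1$ with function field $L$, and let $P$ be a $G$-torsor on a nonempty open subset $Y^{\circ}$. If $P_{L}$ extends to $\cO_{Y,y}$ for every $y\notin Y^{\circ}$, then $P$ extends to $Y$.
\end{lemma}

\begin{proof}
The nonempty open subsets of $Y$ are the complements of finite sets of closed points, so we may add one point $y$ at a time. By finite presentation, the torsor over $\cO_{Y,y}$ spreads out to an open neighborhood $W$ of $y$, and its generic isomorphism with $P$ spreads out to a nonempty open $V\subseteq W\cap Y^{\circ}$. The open set $V\cup\{y\}$ meets $Y^{\circ}$ exactly in $V$, so the two torsors glue over $Y^{\circ}\cup\{y\}$.
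\end{proof}

\subsection{Approximation by Artin--Schreier extensions}

The next lemma says that $K^{1/q}$ is almost contained in a separable extension of degree $q$.

\begin{lemma}\label{approx}
Let $\cO_{K}\supseteq F$ be a DVR with perfect residue field $k$. Let $f\in K$ satisfy $v(f)=-s<0$ with $p\nmid s$, and let $L=K(z)$, where $z^{q}-z=f$. Then $L/K$ is separable and totally ramified of degree $q$. For every $b\in K^{1/q}$ there is $a\in L$ with
\[
v(a-b)\geq v(b)+\delta,\qquad\text{where }\delta=s(q-1)/q^{2}.
\]
\end{lemma}

\begin{proof}
The equation is separable of degree $q$ and forces $v(z)=-s/q$, which generates $\frac{1}{q}\mathbb{Z}/\mathbb{Z}$. This gives the first assertion.

Put $u=f^{1/q}$, so that $v(u)=-s/q$. Since $(z-u)^{q}=z$, we have $v(z/u-1)=-s/q^{2}+s/q=\delta>0$. Therefore
\begin{equation}\label{close}
v(z^{j}-u^{j})\geq v(u^{j})+\delta\qquad\text{for all }j\geq 0.
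\end{equation}
The field $K^{1/q}$ has value group $\frac{1}{q}\mathbb{Z}$ and residue field $k^{1/q}=k$. So for each nonzero $b\in K^{1/q}$ there is a monomial $cu^{j}$, with $c\in K$ and $0\leq j<q$, such that $v(b-cu^{j})\geq v(b)+1/q$. Repeating this finitely many times, we obtain
\[
b=\sum_{i}c_{i}u^{j_{i}}+b',\qquad v(c_{i}u^{j_{i}})\geq v(b),\quad v(b')\geq v(b)+\delta.
\]
By \eqref{close}, the element $a=\sum_{i}c_{i}z^{j_{i}}$ is as required.
\end{proof}

\section{Étale extending torsors over DVRs}\label{s2}

Throughout this section $\cO_{K}\supseteq F$ is a DVR with perfect residue field, $P$ is a $G$-torsor over $K$, and all extensions of $K$ lie in $\Kbar$. We fix a closed embedding of groups $G\subseteq\GL_{n}$ over $F$.

The fppf quotient $Q=\GL_{n}/G$ is an $F$-scheme, and the projection $\rho\colon\GL_{n}\to Q$ is a $G$-torsor \cite[Exp.~VI$_{\mathrm{A}}$, 3.2]{SGA3}. For an $F$-algebra $R$ and a point $x\in Q(R)$, let $P_{x}$ be the pullback of this torsor along $x$. Left multiplication by $h\in\GL_{n}(R)$ gives an isomorphism $P_{x}\cong P_{hx}$.

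\begin{lemma}\label{criterion}
Let $E/K$ be an extension with $P(E)\neq\emptyset$. There is a matrix $g\in\GL_{n}(E)$ with the following property: if $L/K$ is an extension and some $h\in\mathrm{M}_{n}(L)$ satisfies $v(h-g)>-v(g^{-1})$, then $P_{L}$ extends to $\cO_{L}$.
\end{lemma}

\begin{proof}
By Hilbert's Theorem 90, the $\GL_{n}$-torsor induced by $P$ is trivial. So there is a $G$-equivariant map $P\to\GL_{n,K}$, which identifies $P$ with $P_{x}$ for some $x\in Q(K)$. An $E$-point of $P$ is then a matrix $g\in\GL_{n}(E)$ with $\rho(g)=x$.

For $h$ as in the statement, $g^{-1}h=1+g^{-1}(h-g)$ is congruent to $1$ modulo the maximal ideal of $\cO_{\Kbar}$. Thus $h$ is invertible and $h^{-1}g\in\GL_{n}(\cO_{\Kbar})$. In $Q(\Kbar)$ we have
\[
h^{-1}x=\rho(h^{-1}g).
\]
The left side comes from $Q(L)$ and the right side from $Q(\cO_{\Kbar})$. Since $\cO_{\Kbar}$ is local, the latter point factors through an affine open $\Spec A\subseteq Q$, and the corresponding map $A\to\Kbar$ takes values in $L\cap\cO_{\Kbar}=\cO_{L}$. Hence $h^{-1}x$ comes from a point $y\in Q(\cO_{L})$. The torsor $P_{y}$ over $\cO_{L}$ has generic fiber $P_{h^{-1}x}\cong P_{L}$.
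\end{proof}

\begin{proposition}\label{local}
Suppose that $P(K^{1/q})\neq\emptyset$. For all sufficiently large $s$ prime to $p$ and all $f\in K$ with $v(f)=-s$, the torsor $P_{L}$ extends to $\cO_{L}$, where $L=K(z)$ and $z^{q}-z=f$.
\end{proposition}

\begin{proof}
Take $g\in\GL_{n}(K^{1/q})$ from Lemma \ref{criterion}; it does not depend on $s$ or $f$. Lemma \ref{approx}, applied to its entries, gives $h\in\mathrm{M}_{n}(L)$ with
\[
v(h-g)\geq v(g)+s(q-1)/q^{2}.
\]
For large $s$ this exceeds $-v(g^{-1})$.
\end{proof}

The same approximation can be made in steps of degree $p$. This is needed only to obtain the tower in the last sentence of Theorem \ref{A}.

\begin{proposition}\label{tower}
Suppose that $P(K^{1/p^{m}})\neq\emptyset$, and let $M\geq 0$. There is a totally ramified tower $K=K_{0}\subseteq\dots\subseteq K_{m}$ such that $P_{K_{m}}$ extends to $\cO_{K_{m}}$ and
\[
K_{i}=K_{i-1}(z_{i}),\qquad z_{i}^{p}-z_{i}=t_{i-1}^{-s_{i}},
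\]
where $t_{i-1}$ is a uniformizer of $K_{i-1}$ and $s_{i}\geq M$ is prime to $p$.
\end{proposition}

\begin{proof}
Take $g\in\GL_{n}(K^{1/p^{m}})$ from Lemma \ref{criterion}. Starting from $h_{0}=g$, we construct $K_{i}$ together with a matrix $h_{i}$ over $K_{i}^{1/p^{m-i}}$ such that $v(h_{i}-g)>-v(g^{-1})$. The $p^{m-i}$-th powers of the entries of $h_{i-1}$ lie in $K_{i-1}^{1/p}$. By Lemma \ref{approx} with $q=p$, they can be approximated in $K_{i}$ to any prescribed precision once $s_{i}$ is large. Taking $p^{m-i}$-th roots only divides the valuations of the errors by $p^{m-i}$, and so yields $h_{i}$. Finally, apply Lemma \ref{criterion} with $h=h_{m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For connected unipotent $G$, combine Lemma \ref{perfect}(1) with Proposition \ref{tower}.

In general, $P$ has a point over some finite extension of $K$. Let $K'$ be its maximal separable subextension, so that $P((K')^{1/q})\neq\emptyset$ for some $q$. The normalization $R$ of $\cO_{K}$ in $K'$ is a semilocal Dedekind domain with perfect residue fields. Choose $t\in R$ which is a uniformizer at every maximal ideal. Let $L=K'(z)$, where $z^{q}-z=t^{-s}$ and $s$ is large and prime to $p$. We apply Proposition \ref{local} at each of the finitely many maximal ideals of $R$. It shows that $P_{L}$ extends to every local ring of the normalization $Y$ of $\Spec\cO_{K}$ in $L$. Lemma \ref{glue}, with $Y^{\circ}=\Spec L$, completes the proof.
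\end{proof}

\begin{remark}
Proposition \ref{tower} also gives the length $m=n_{0}(U)$ of the tower in \cite[Corollary 3.14]{Bas}. By the definition of that number, the connected unipotent group $U$ has a subnormal series $1=U_{0}\subseteq U_{1}\subseteq\dots\subseteq U$ whose first $m$ quotients are powers of $\alpha_{p}$ and whose other quotients are powers of $\mathbb{G}_{a}$. Since $H^{1}(K,\mathbb{G}_{a})=0$, a $U$-torsor $P$ over $K$ reduces to $U_{m}$. An $\alpha_{p}$-torsor over a field $E$ has the form $T^{p}=a$, so for $1\leq i\leq m$ a $U_{i}$-torsor over $E$ reduces to $U_{i-1}$ over $E^{1/p}$. Hence $P(K^{1/p^{m}})\neq\emptyset$.
\end{remark}

\section{Étale extending torsors over curves}\label{s3}

Proposition \ref{local} constrains only the order of the pole of $f$. On a curve, one function can therefore serve at all the boundary points.

\begin{proof}[Proof of Theorem \ref{B}]
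We may assume that $X\setminus X^{\circ}=\{x_{1},\dots,x_{r}\}$ is nonempty. Let $K=F(X)$, and let $D=x_{1}+\dots+x_{r}$, viewed as a divisor on the smooth compactification $\overline{X}$ of $X$.

Suppose first that $G$ is connected. By Lemma \ref{perfect}, $P(K^{1/q})\neq\emptyset$ for some $q$. Choose $s$ prime to $p$ and so large that Proposition \ref{local} applies to each $\cO_{X,x_{i}}$ and that $H^{1}(\overline{X},\cO((s-1)D))=0$. Then the map
\[
H^{0}(\overline{X},\cO(sD))\longrightarrow H^{0}(D,\cO(sD)|_{D})
\]
is surjective, so some $f\in K$ has polar divisor exactly $sD$. Let $Y$ be the normalization of $X$ in $L=K(z)$, where $z^{q}-z=f$.

By Lemma \ref{approx}, the finite morphism $Y\to X$ has degree $q$ and is totally ramified over each $x_{i}$. As $f$ is regular on $X^{\circ}$, the equation $z^{q}-z=f$ defines a finite étale cover of $X^{\circ}$. This cover is normal with generic fiber $\Spec L$, so it is the preimage $Y^{\circ}$ of $X^{\circ}$ in $Y$. The translations of $z$ by $\mathbb{F}_{q}\subseteq F$ make $L/K$ Galois with group $(\mathbb{F}_{q},+)$, hence a tower of Artin--Schreier extensions. By Proposition \ref{local}, $P_{L}$ extends to the local ring of the point of $Y$ above each $x_{i}$. By Lemma \ref{glue}, $P_{Y^{\circ}}$ extends to $Y$.

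For general $G$, let $G^{0}$ be the identity component, and let $T$ be a connected component of the finite étale cover $P/G^{0}\to X^{\circ}$. Then $P_{T}/G^{0}\to T$ has a section, so $P_{T}$ is induced from a $G^{0}$-torsor $P'$ on $T$. Moreover, $T$ is the preimage of $X^{\circ}$ in the normalization $Z$ of $X$ in $F(T)$. The connected case gives a finite cover $Y\to Z$, étale over $T$, on which $P'$ extends. The composite $Y\to X$ is étale over $X^{\circ}$, and the induced $G$-torsor on $Y$ extends the pullback of $P$.
\end{proof}

\section{Application to the Nori fundamental group}\label{s4}

Keep the notation of Theorem \ref{B} and fix $x\in X^{\circ}(F)$. Let $N(X^{\circ},x)$ be the category of triples $(G,P,e)$, where $G$ is a finite $F$-group scheme, $P$ is a $G$-torsor on $X^{\circ}$, and $e\in P(F)$ lies above $x$. This category is cofiltered, and $\pi^{N}(X^{\circ},x)$ is the limit of the groups $G$ over it \cite[Chapter II]{Nor}. The group $\pi^{n}(X^{\circ},x)$ is the limit over the full subcategory of triples for which $P$ étale extends to $X$. This is the definition in \cite[\S 5]{Bas}; for its relation to the original one, see \cite[Proposition 3.5]{BKP}.

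\begin{proof}[Proof of Theorem \ref{C}]
Finite group schemes are affine, so by Theorem \ref{B} this subcategory is all of $N(X^{\circ},x)$. The two limits therefore coincide.
\end{proof}

\end{document}
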